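# THE MEAN SQUARE OF $E^*(t)$ WITHOUT ATKINSON'S FORMULA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E^*(t)=E(t)-2\pi\Delta^*(t/2\pi)$ be the difference between the error terms for the mean square of $|\zeta(\frac12+it)|$ and for the alternating divisor problem. We give a short proof of Ivić's formula
$$\int_0^T(E^*(t))^2\,dt=T^{4/3}P_3(\log T)+O_\varepsilon(T^{7/6+\varepsilon})$$
by applying Plancherel's theorem to the Laplace transform of $E^*$. The formulas of Atkinson and Voronoï are not used, and no integral is evaluated by the saddle-point method.

## 1. Introduction

Write $d(n)$ for the divisor function and $\gamma$ for Euler's constant, and put
$$\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),$$
$$E(T)=\int_0^T|\zeta(\tfrac12+it)|^2\,dt-T\Bigl(\log\frac T{2\pi}+2\gamma-1\Bigr).$$
Atkinson's explicit formula [2] for $E$ resembles Voronoï's formula for $\Delta$. Jutila [5] found that the resemblance improves when $\Delta(x)$ is replaced by
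$$\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x)=\tfrac12\sum_{n\le4x}(-1)^nd(n)-x(\log x+2\gamma-1).$$
For the difference
$$E^*(t)=E(t)-2\pi\Delta^*\Bigl(\frac t{2\pi}\Bigr)=\int_0^t|\zeta(\tfrac12+ix)|^2\,dx-\pi\sum_{n\le2t/\pi}(-1)^nd(n)\tag{1.1}$$
he showed in [6] that $\int_0^T(E^*(t))^2\,dt\ll T^{4/3}\log^3T$. Ivić [4] sharpened this to the following asymptotic formula, which we prove here by a different method.

**THEOREM 1.** *There is a cubic polynomial $P_3$, with positive leading coefficient and explicitly computable coefficients, such that*
$$\int_0^T(E^*(t))^2\,dt=T^{4/3}P_3(\log T)+O_\varepsilon(T^{7/6+\varepsilon}).\tag{1.2}$$

Lemma 3 expresses the main term as a single residue. As noted in [4], the theorem implies that $E^*(T)=\Omega(T^{1/6}\log^{3/2}T)$.

The argument in [4] rests on Atkinson's formula, the truncated Voronoï formula, estimates from the proof of Jutila's bound, and the asymptotic formula for $\sum_{n\le x}d^2(n)$. We need none of these. The Laplace transforms of the two terms in (1.1) are essentially one and the same series, evaluated at $\frac12\cot\frac s2$ and at $\frac1s$. These points differ by about $s/12$, and this difference produces the main term.

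Besides basic Fourier and Mellin analysis, we use the second derivative test, the bound $d(n)\ll n^\varepsilon$, and the following textbook facts (see [10, Chapters 1, 2, 5, 7]):
$$\zeta(1-w)=2(2\pi)^{-w}\cos(\tfrac12\pi w)\Gamma(w)\zeta(w),\qquad\sum_{n=1}^\infty\frac{d^2(n)}{n^w}=\frac{\zeta^4(w)}{\zeta(2w)}\quad(\Re w>1),\tag{1.3}$$
$$\zeta(w)\ll|w|^{1/4+\varepsilon}\quad(\Re w\ge\tfrac12,\ |\Im w|\ge1),\qquad\int_0^T|\zeta(\tfrac12+it)|^4\,dt\ll T^{1+\varepsilon}.\tag{1.4}$$

Our proof also covers a point that is passed over in [4]. The non-diagonal terms in [4, eq. (3.5)] are referred there to the method used for the mean square of $E(t)$, which relies on the first derivative test. But the difference of the $n$th Atkinson phase and the $m$th Voronoï phase has derivative
$$2\operatorname{arsinh}\sqrt{\pi n/(2t)}-2\sqrt{\pi m/(2t)}.$$
This vanishes when $n=m+\pi m^2/(6t)+\cdots$, so stationary points with $m\ne n$ occur once $m\gg T^{1/2}$. We know of no earlier treatment of these terms. Lemma 2 handles their counterparts in our setting.

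The transform formulas behind Lemma 1 are known, and we include their short proofs. They go back to Wigert [11], Kober [9] and Atkinson [1]. Exact versions of (2.4) and (2.5) are Theorems 1 and 3 of Bettin and Conrey [3], and our derivation of (2.4) is essentially theirs. Jutila has used Laplace transforms with a complex parameter to study mean values [7] and to reprove Atkinson's formula [8]. Yang [12] expressed $E$ and $\Delta$ as approximate integral transforms of each other. Lemma 2 adapts van der Corput's proof of the third derivative test [10, Chapter 5]. The function $\rho$ of Lemma 3 appears, in truncated form, in [4, eq. (3.8)].

Throughout, $e(x)=e^{2\pi ix}$. The small number $\varepsilon>0$ may change from line to line, and implied constants may depend on it.

## 2. The necessary lemmas

The first lemma computes the Laplace transform of $E^*$, the second bounds a bilinear integral, and the third evaluates the main term. For $\Re s>0$ let
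$$F(s)=\int_0^\infty E^*(t)e^{-st}\,dt,\qquad K(s)=\int_0^\infty|\zeta(\tfrac12+it)|^2e^{-st}\,dt,\qquad A(s)=\sum_{n=1}^\infty(-1)^nd(n)e^{-2\pi ns}.$$
By (1.1),
$$sF(s)=K(s)-\pi A(s/4).\tag{2.1}$$
For $|s|\le1$ we also put
$$p_0(s)=\frac1s,\qquad p_1(s)=\frac12\cot\frac s2,\qquad G_0(s)=\frac{A(p_0(s))}{s^2},\qquad G_1(s)=\frac{A(p_1(s))}{2s\sin(s/2)}.$$

**LEMMA 1.** *If $\Re s>0$, $|s|\le1$ and $\pm\Im s\ge0$, then*
$$F(s)=\pm2\pi i\bigl(G_1(s)-G_0(s)\bigr)+O(|s|^{-1-\varepsilon}).\tag{2.2}$$

**Proof.** By conjugation we may assume that $\Im s\ge0$. For $\Re x>0$ let
$$S(x)=\sum_{n=1}^\infty d(n)e^{-2\pi nx}=\frac1{2\pi i}\int_{(2)}\Gamma(w)\zeta^2(w)(2\pi x)^{-w}\,dw.$$
The residue at $w=1$ is $\ell(x)=(\gamma-\log2\pi x)/(2\pi x)$, so the functional equation gives
$$S(x)=\ell(x)+\frac1{2\pi i}\int_{(1/2)}\frac{\zeta(w)\zeta(1-w)}{2\cos(\pi w/2)}\,x^{-w}\,dw.\tag{2.3}$$
Apply this also to $1/x$, changing $w$ into $1-w$. Subtraction yields
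$$S(x)-\frac ixS\Bigl(\frac1x\Bigr)=\ell(x)-\frac ix\ell\Bigl(\frac1x\Bigr)-\frac1{2\pi}\int_{(1/2)}\frac{\zeta(w)\zeta(1-w)}{\sin\pi w}\,e^{\pi iw/2}x^{-w}\,dw.$$
The last integrand decays exponentially, uniformly for $-\pi/4\le\arg x<\pi/2$. Moving the line to $\Re w=\varepsilon$, we obtain in this sector
$$S(x)=\ell(x)+\frac ixS\Bigl(\frac1x\Bigr)+O(|x|^{-\varepsilon})\qquad(|x|\le2).\tag{2.4}$$

At the point $ie^{-is}$, formula (2.3) gives
$$2\pi e^{-is/2}S(ie^{-is})=\int_{-\infty}^\infty\frac{|\zeta(\frac12+it)|^2e^{-st}}{1+ie^{-\pi t}}\,dt+O(1)=K(s)+O(1).$$
Since $S$ has period $i$, we have $S(ie^{-is})=S(x)$, where
$$x=i(e^{-is}-1)=2e^{-is/2}\sin\frac s2,\qquad\frac1x=p_1(s)+\frac i2.$$
Here $|x|\le2$, $-\frac12\Re s\le\arg x<\frac\pi2$ and $\log x=\log s+O(|s|)$. Also $S(1/x)=A(p_1(s))$. Thus (2.4) shows that
$$K(s)=2\pi\ell(s)+2\pi is\,G_1(s)+O(|s|^{-\varepsilon}).\tag{2.5}$$

Finally, comparison of coefficients gives the identity $A(x)=-S(x)+4S(2x)-2S(4x)$. Take $x=s/4$, apply (2.4) to each term, and use the identity again with $x=1/s$. As $-\ell(s/4)+4\ell(s/2)-2\ell(s)=2\ell(s)$, the result is
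$$\pi A(s/4)=2\pi\ell(s)+2\pi is\,G_0(s)+O(|s|^{-\varepsilon}).$$
Together with (2.1) and (2.5), this proves (2.2). ∎

We recall two bounds for oscillatory integrals with a real phase $\Phi$, over an interval of length $O(W)$. The first follows from one integration by parts, and the second is the second derivative test [10, Lemma 4.4]:
$$\int a(v)e(\Phi(v))\,dv\ll\lambda^{-1}\quad\text{if}\quad|a|+W|a'|\ll1,\quad|\Phi'|\gg\lambda,\quad\Phi''\ll\lambda/W;\tag{2.6}$$
$$\int e(\Phi(v))\,dv\ll\lambda^{-1/2}\quad\text{if}\quad|\Phi''|\gg\lambda.\tag{2.7}$$

**LEMMA 2.** *Let $V$ be large, let $N\gg V^2$, and let $\mathcal I$ be an interval of length $O(V)$. Suppose that $\psi\in C^3(\mathcal I)$ is real, that $a_n,b_n\in C^1(\mathcal I)$, and that*
$$|\psi'|\asymp1,\quad|\psi''|\asymp V^{-3},\quad|\psi'''|\asymp V^{-4},\qquad|a_n|+V|a_n'|\le1,\quad|b_n|+V|b_n'|\le1.$$
*Then*
$$\int_{\mathcal I}\sum_{m,n\le N}a_m(v)b_n(v)\,e(m\psi(v)-nv)\,dv\ll N^{7/6}V^{1/3}\log N.$$

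**Proof.** Write $a_m(v)b_n(v)$ as its value at the left endpoint plus the integral of $a_m'b_n+a_mb_n'$, and change the order of integration. This reduces the lemma to the case of constant $a_m,b_n$, on subintervals of $\mathcal I$. The integral is then $\int Q_1Q_2$, where
$$Q_1(v)=\mathbf 1_{\mathcal I}(v)\sum_{m\le N}a_me(m\psi(v)),\qquad Q_2(v)=\sum_{n\le N}b_ne(-nv).$$
By Parseval's identity, $|Q_1|^2$ and $|Q_2|^2$ have integrals $O(NV)$ over any interval of length $O(V)$. (For $Q_1$, take $\psi(v)$ as the variable.) Hence $\int Q_1Q_2\ll NV$, which suffices if $N\ge V^4$.

Otherwise let $D=\lceil V^{4/3}N^{-1/3}\rceil\ll V$. As $Q_2$ has period 1, we may replace $Q_1(v)$ by $D^{-1}\sum_{h=1}^DQ_1(v+h)$ without changing the integral. The Cauchy–Schwarz inequality then gives
$$\Bigl|\int Q_1Q_2\Bigr|^2\ll\frac{NV}D\sum_{0\le h<D}|C_h|,\qquad C_h=\int Q_1(v+h)\overline{Q_1(v)}\,dv.\tag{2.8}$$
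We know that $C_0\ll NV$. For $h\ge1$ the phases in $C_h$ are $\Phi=(m-n)\psi+m\theta$, where
$$\theta(v)=\psi(v+h)-\psi(v),\qquad|\theta'|\asymp hV^{-3},\qquad|\theta''|\asymp hV^{-4}.$$
Fix a large constant $B$. There are three kinds of terms.

- If $m=n$, the integral is $\ll V^3/(mh)$ by (2.6).
- If $|m-n|>BmhV^{-3}$, it is $\ll1/|m-n|$ by (2.6).
- For each $m$, at most $2BmhV^{-3}$ values of $n$ remain. For these $|\Phi''|\asymp mhV^{-4}$, so the integral is $\ll V^2(mh)^{-1/2}$ by (2.7).

Therefore $C_h\ll(V^3/h+N)\log N+N^{3/2}h^{1/2}V^{-1}$. Since $V^3\ll NV$ and $D\ll V$, the bound in (2.8) is
$$\ll NV\Bigl(\frac{NV}D+\frac{N^{3/2}D^{1/2}}V\Bigr)\log^2N\ll N^{7/3}V^{2/3}\log^2N.\qquad∎$$

**LEMMA 3.** *Let*
$$\rho(t)=\sqrt{\frac{8t}\pi}\,\sum_{n=1}^\infty\frac{d^2(n)}{n^{3/2}}\sin^2\sqrt{\frac{\pi^3n^3}{72t}},\qquad Z(w)=-\frac{2\pi}3\Bigl(\frac{18}{\pi^3}\Bigr)^w\Gamma(2w-1)\sin(\pi w)\frac{\zeta^4(3w)}{\zeta(6w)}.$$
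*Then*
$$\int_0^T\rho(t)\,dt=\operatorname*{Res}_{w=1/3}\frac{Z(w)T^{w+1}}{w+1}+O(T^{7/6+\varepsilon}).$$
*The residue equals $T^{4/3}P_3(\log T)$, where $P_3$ is a cubic polynomial with leading coefficient $18^{1/3}\sqrt3\,\Gamma(\frac23)/(108\pi^2)$.*

**Proof.** We use the classical integral
$$\int_0^\infty x^{2w-2}\sin^2x\,dx=-4^{-w}\Gamma(2w-1)\sin\pi w\qquad(|\Re w|<\tfrac12).$$
Termwise integration and (1.3) give $\int_0^\infty\rho(t)t^{-w-1}\,dt=Z(w)$ for $\frac13<\Re w<\frac12$. By Mellin inversion,
$$\int_0^T\rho(t)\,dt=\frac1{2\pi i}\int_{(2/5)}\frac{Z(w)T^{w+1}}{w+1}\,dw.$$
For $\frac16+\varepsilon\le\Re w\le\frac25$ and $|\Im w|\ge1$, Stirling's formula and (1.4) show that $Z(w)/(w+1)\ll|w|^{2\Re w-3/2+\varepsilon}$. We may therefore move the line to $\Re w=\frac16+\varepsilon$, where the integral converges absolutely and is $O(T^{7/6+\varepsilon})$. The only pole crossed is at $w=\frac13$. It has order four, and the leading coefficient follows from $\zeta^4(3w)\sim(3w-1)^{-4}$. ∎

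## 3. The proof of Theorem 1

Let $T$ be large, and put
$$L=\log T,\qquad\sigma=1/T,\qquad Y=T^{-5/6}L^{-3},\qquad U_0=T^{-1/2}L^{-1},\qquad z=\sigma+iy.$$
We shall prove that
$$R(z):=\int_0^\infty\bigl((E^*(t))^2-\rho(t)\bigr)e^{-2zt}\,dt\ll T^{7/6+\varepsilon}\qquad(|y|\le Y),\tag{3.1}$$
and then remove the exponential weight. Plancherel's theorem gives
$$\int_0^\infty(E^*(t))^2e^{-2zt}\,dt=\frac1\pi\int_0^\infty F(z+iu)F(z-iu)\,du.\tag{3.2}$$
The substitution $t=2\pi n/u^2$ in the $n$th term of $\rho$ gives
$$\int_0^\infty\rho(t)e^{-2zt}\,dt=4\pi\sum_{j,k=0}^1(-1)^{j+k}\int_0^\infty\mu_{jk}(u)\,du,\tag{3.3}$$
where
$$\mu_{jk}(u)=u^{-4}\sum_{n=1}^\infty d^2(n)e^{-4\pi nz/u^2}e\Bigl(\frac{(j-k)nu}{12}\Bigr).$$
To compare (3.2) with (3.3), let $\frac12U_0\le U<U'\le2U\le\frac12$ and set
$$J_{jk}=\int_U^{U'}G_j(z+iu)G_k(z-iu)\,du,\qquad M_{jk}=\int_U^{U'}\mu_{jk}(u)\,du,\qquad N=TU^2L^2.$$

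*Expansion of $J_{jk}$.* For $0<|s|\le1$ we have
$$p_j(s)=\frac1s-\frac{js}{12}+O(j|s|^3),\qquad\text{and}\qquad\Re p_j(s)\asymp\frac{\Re s}{|s|^2}\quad\text{if }\Re s>0.\tag{3.4}$$
Hence the terms with index greater than $N$ contribute $O(1)$ to $J_{jk}$, and the same is true of $M_{jk}$. Let $g_j(u)=ip_j(iu)$, so that $g_0(u)=1/u$ and $g_1(u)=\frac12\coth\frac u2$. Then
$$e^{-2\pi np_j(\sigma+iu)}=e(ng_j(u))\exp\bigl(-2\pi n\{p_j(\sigma+iu)-p_j(iu)\}\bigr).$$
For $u\asymp U$ and $n\le N$, the last factor has modulus at most 1 and derivative $\ll N\sigma U^{-3}=L^2/U$. Consequently
$$J_{jk}=U^{-4}\sum_{m,n\le N}\int_U^{U'}a_m(u)b_n(u)\,e\bigl(mg_j(u+y)-ng_k(u-y)\bigr)\,du+O(1),\tag{3.5}$$
with $|a_m|+U|a_m'|\ll T^\varepsilon$ and $|b_n|+U|b_n'|\ll T^\varepsilon$.

The phase equals $(m-n)g_k(u-y)+m\theta(u)$, where $\theta(u)=g_j(u+y)-g_k(u-y)$ satisfies
$$|\theta'|+U|\theta''|\ll U^{-2}\bigl(|y|/U+|j-k|U^2\bigr).$$
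Suppose that, for a sufficiently small absolute constant $c>0$,
$$N\bigl(|y|/U+|j-k|U^2\bigr)\le2c.\tag{3.6}$$
Then (2.6) applies to each term with $m\ne n$, with $\lambda=|m-n|U^{-2}$ and $W=U$. So under (3.6) the non-diagonal part of (3.5) is
$$\ll T^\varepsilon U^{-2}\sum_{m\ne n\le N}|m-n|^{-1}\ll T^{1+\varepsilon}.\tag{3.7}$$
Condition (3.6) always holds when $y=0$ and $j=k$. Estimating the diagonal trivially in that case, we find that
$$\int_U^{U'}|G_j(\sigma+iu)|^2\,du\ll T^{1+\varepsilon}U^{-1}.\tag{3.8}$$

*The ranges $u\le U_0$ and $u\ge T^{-1/6}$.* These contribute $O(T^{7/6+\varepsilon})$ to (3.3), because
$$\mu_{jk}(u)\ll u^{-4}(Tu^2)^{1+\varepsilon}e^{-1/(Tu^2)}.$$
The same bound holds for their contribution to (3.2). By the Cauchy–Schwarz inequality it is enough to estimate $\int|F(s)|^2\,du$, with $s=\sigma+iu$, over the following three ranges.

- For $0\le u\le2U_0$, (3.4) gives $\Re p_j(s)\gg L^2$. Hence $F(s)\ll|s|^{-1-\varepsilon}$ by Lemma 1, and the integral is $O(T^{1+\varepsilon})$.
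- For $\frac12T^{-1/6}\le u\le\frac12$, Lemma 1 and (3.8) give $O(T^{7/6+\varepsilon})$.
- For $u\ge\frac12$ we use (2.1). Plancherel's theorem and (1.4) give $\int|K(s)|^2\,du\ll T^{1+\varepsilon}$. The function $A(s/4)$ has period 4 in $u$ and mean square $\sum d^2(n)e^{-\pi n\sigma}\ll T^{1+\varepsilon}$. So the integral is $O(T^{1+\varepsilon})$.

*The range $U_0\le u\le T^{-1/6}$.* Split it into $O(L)$ intervals $[U,U']$. By Lemma 1, (3.8) and the Cauchy–Schwarz inequality,
$$\frac1\pi\int_U^{U'}F(z+iu)F(z-iu)\,du=4\pi\sum_{j,k=0}^1(-1)^{j+k}J_{jk}+O(T^{1/2+\varepsilon}U^{-1}).$$
The error is $O(T^{1+\varepsilon})$, so (3.1) will follow from
$$J_{jk}-M_{jk}\ll T^{7/6+\varepsilon}.\tag{3.9}$$
Note that $|z|\ll Y$, and that $NY/U\le1/L$ in the present range.

Suppose first that $j=k$ or $NU^2\le c$. Then (3.6) holds, so by (3.7) we need only consider the diagonal. The denominators of $G_j$ and $G_k$ contribute the factor
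$$(z^2+u^2)^{-2}(1+O(U^2))=u^{-4}(1+O(U)).$$
Since $p_1-p_0$ is odd and holomorphic for $|s|\le1$, (3.4) gives
$$p_j(z+iu)+p_k(z-iu)=\frac{2z}{u^2}-\frac{i(j-k)u}{12}+O\bigl(Y^3U^{-4}+Y+|j-k|U^3\bigr).$$
Each of the three error terms is $O(U/N)$, the first because $U\ge U_0$. Thus for $n\le N$ the $n$th diagonal term of $G_j(z+iu)G_k(z-iu)$ is $1+O(U)$ times the $n$th term of $\mu_{jk}(u)$. It follows that
$$J_{jk}-M_{jk}\ll T^{1+\varepsilon}+U^{-2}\sum_{n\le N}d^2(n)\ll T^{1+\varepsilon}.$$

Suppose now that $j\ne k$ and $NU^2>c$. With $V=1/U$ we have $N\gg V^2$ and $T^{1/6}\le V\ll T^{1/4}L^{1/2}$. In this case $M_{jk}$ and $J_{jk}$ are both small.

For $n\le N$, the function $u^{-4}e^{-4\pi nz/u^2}$ has maximum modulus and total variation $\ll V^4(1+NYV^2)\ll V^4T^{1/6}$ on $[U,U']$. Integrating by parts against $e(\pm nu/12)$, we get
$$M_{jk}\ll V^4T^{1/6}\sum_{n\le N}\frac{d^2(n)}n\ll T^{7/6+\varepsilon}.$$

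Conjugation and a change of the sign of $y$ turn $J_{01}$ into $J_{10}$, so it remains to bound $J_{10}$. Substitute $v=1/(u-y)$ in (3.5). The Jacobian is $v^{-2}\asymp V^{-2}$, and the phase becomes $m\psi(v)-nv$, where
$$\psi(v)=g_1\Bigl(\frac1v+2y\Bigr)=v+\frac1{12v}+O(YV^2+V^{-3}).$$
The error term is holomorphic and $O(T^{-1/12}V^{-1})$ for complex $v$ with $|v|\asymp V$. Cauchy's estimates therefore give $\psi'\sim1$, $\psi''\sim1/(6v^3)$ and $\psi'''\sim-1/(2v^4)$. Lemma 2 now yields
$$J_{10}\ll T^\varepsilon V^2N^{7/6}V^{1/3}=T^\varepsilon(NV^2)^{7/6}\ll T^{7/6+\varepsilon}.$$
This proves (3.9), and with it (3.1).

*Removal of the weight.* Let
$$I(t)=\int_0^t(E^*(x))^2\,dx,\qquad I_0(t)=\int_0^t\rho(x)\,dx,\qquad H=L/Y=T^{5/6}L^4.$$
Trivially $I(t)+I_0(t)\ll(1+t)^5$, and $R(z)\ll T^5$ for all real $y$. Integration by parts gives $R(z)/z=2\int_0^\infty(I(t)-I_0(t))e^{-2zt}\,dt$. Hence, by the Gaussian integral, for $X\asymp T$ we have
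$$\frac1{H\sqrt\pi}\int_0^\infty\bigl(I(t)-I_0(t)\bigr)e^{-(t-X)^2/H^2}\,dt=\frac1{2\pi i}\int_{(\sigma)}R(z)e^{2Xz+H^2z^2}\,\frac{dz}z\ll T^{7/6+\varepsilon}.\tag{3.10}$$
For the last bound, note that the exponential is $O(e^{-H^2y^2})$. The part $|y|>Y$ is therefore negligible, and (3.1) applies to the rest.

Take $X=T\pm HL$. The range $|t-X|>HL$ contributes $O(1)$ to the left side of (3.10). In the remaining range, Lemma 3 gives $I_0(t)=I_0(T)+O(T^{7/6+\varepsilon})$, while $\pm(I(t)-I(T))\ge0$ because $I$ is increasing. So (3.10) implies that
$$\pm\bigl(I(T)-I_0(T)\bigr)\le O(T^{7/6+\varepsilon})$$
for both signs. By Lemma 3, this is (1.2). ∎
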